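\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}
\title{Berkovich spaces with coordinates are excellent,\\ and the others need not be noetherian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\pp}[1]{\medskip\noindent{\bf (#1)}\hspace{.1cm}}
\newcommand{\pf}{\medskip\noindent{\em Proof.} }
\newcommand{\OO}{\mathscr O}
\newcommand{\HH}{\mathscr H}
\newcommand{\FF}{\mathscr F}
\newcommand{\II}{\mathscr I}
\newcommand{\MM}{\mathscr M}
\newcommand{\QQ}{\mathscr Q}
\newcommand{\RR}{\mathscr R}
\newcommand{\VV}{\mathscr V}
\newcommand{\Aff}{\mathbb A}
\newcommand{\DD}{\mathbb D}
\newcommand{\hotimes}{\widehat{\otimes}}
\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
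\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\maketitle

\noindent{\bf Abstract.} {\small The local rings of a good Berkovich space are excellent and its structure sheaf is coherent. Ducros asked whether noetherianity and coherence survive without goodness. We prove that they do, together with excellence and the usual comparison theorems, at every point where the differentials of germs of functions span the cotangent space. This covers all analytic domains of good spaces, over any ground field. We then show that both properties fail in general, even for compact separated quasi-smooth spaces: the ring of convergent invariants of any linear representation of a smooth connected algebraic group is a local ring of such a space. For separated normal strictly analytic spaces, coherence holds up to dimension three and fails in dimension four.}

\tableofcontents

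\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

This article studies the local rings of Berkovich spaces that are not assumed to be good. Its first part extends the commutative algebra of good spaces to a much larger class. Its second part shows that no extension to all spaces is possible.

Let $k$ be a complete non-archimedean field, possibly trivially valued, and let $X$ be a $k$-analytic space. Restricting the structure sheaf of the G-topology to open subsets gives a locally ringed space $(X,\OO_X)$. If $X$ is {\em good}, that is, if each point has an affinoid neighbourhood, the rings $\OO_{X,x}$ are noetherian and henselian \cite{Be93}, and they are excellent and $\OO_X$ is coherent \cite{Du09}. But goodness is easily lost. The domain $\max(|u|,|v|)=1$ of the affine plane is already not good.

In \cite[0.8]{Du09}, Ducros asks three questions about arbitrary $X$. Is $\OO_X$ coherent? Are its stalks noetherian? Can a stalk be equal to $k$ in positive dimension? The first two are again recorded as open in the introduction of \cite{Du18}. We settle them here.

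\subsection*{Spaces with coordinates}

We say that $X$ {\em has coordinates at $x$} if the differentials of the elements of $\OO_{X,x}$ span $\Omega^1_{X/k}\otimes\HH(x)$. This holds at every point of every analytic domain of a good space, and more generally of every space with an unramified morphism to a good space. No assumption of reducedness, strictness or separatedness is involved.

\begin{itemize}
\item[$\diamond$] {\bf Generation by germs} (Theorem 2.2). If $X$ has coordinates at $x$, every subsheaf of a finite free sheaf that is coherent for the G-topology is generated near $x$ by sections over an {\em open} neighbourhood of $x$. In particular, every closed analytic subspace has equations on such a neighbourhood.

\item[$\diamond$] {\bf Excellence and coherence} (Theorem 3.3). If $X$ has coordinates at $x$, then $\OO_{X,x}$ is excellent and henselian, and $\OO_X$ is coherent near $x$. For every affinoid domain $V$ containing $x$, the morphism $\OO_{X,x}\to\OO_{V,x}$ is regular. Thus regularity, normality and the other usual properties of $X$ at $x$, which are defined through affinoid domains, can be read on $\OO_{X,x}$ itself.

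\item[$\diamond$] {\bf On the proofs.} The ring $\OO_{X,x}$ is a finite intersection of excellent rings, which in itself implies nothing. We take the smallest closed analytic subspace $Z$ of the germ $(X,x)$. Over a perfect field, coordinates provide a retraction onto $Z$ and a closed immersion of the germ into $Z\times\Aff^r$. The failure of goodness is then confined to $Z$, where every coherent ideal is trivial, and the remaining $r$ directions can be removed one at a time.
\end{itemize}

\subsection*{Arbitrary spaces}

Assume here that the absolute value of $k$ is not trivial; see 4.9 for the other case.

\begin{itemize}
\item[$\diamond$] {\bf Rings of invariants are local rings} (Theorem 4.6). Let $H$ be a smooth connected algebraic group acting linearly on $k^n$. There are a compact, separated, quasi-smooth, strictly $k$-analytic space $X$ of dimension $n+2$ and a point $x$ such that
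$$\OO_{X,x}\simeq\OO_{\Aff^n,0}^{\,H}.$$
Counterexamples to Hilbert's fourteenth problem therefore give non-noetherian local rings. The case $n=0$ gives a separated quasi-smooth surface with $\OO_{X,x}=k$ (Corollary 4.7).

\item[$\diamond$] {\bf The dimension at which coherence fails.} If $X$ is strictly analytic, separated, normal and of dimension at most $3$, then $\OO_X$ is coherent with noetherian stalks (Theorem 3.4). There is a compact, separated, quasi-smooth, strictly analytic space of dimension $4$ on which $\OO_X$ is not coherent (Theorem 4.8).

\item[$\diamond$] {\bf On the proofs.} We cut a domain of a polydisc into two pieces and glue them back by a member of a family of automorphisms. The parameters of this member are lacunary series, which satisfy no overconvergent relation. A Hartogs lemma then shows that a germ survives the gluing exactly when it is invariant under the whole family (Theorem 4.5).
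\end{itemize}

\subsection*{Relation to earlier work}

\begin{itemize}
\item[$\diamond$] {\bf What was known.} We use the theorems of Berkovich and Ducros on good spaces and do not reprove them. Poineau \cite{Po} obtained their analogues over $\mathbb Z$. Henselianity of $\OO_{X,x}$ was known for all $X$; see \cite{Du18}. Temkin gave a germ without non-constant functions in \cite[4.2.1.3]{Te15}, which answers the third question. On that question we only add a separated quasi-smooth surface. The other results above are new to our knowledge.

\item[$\diamond$] {\bf Borrowed ideas.} Proposition 1.5 is a version of Kiehl's tubular neighbourhood theorem \cite{Ki}. The induction in 2.1 is modelled on the classical proofs of the theorems of R\"uckert and Oka. The reduction to a generic fibre in 3.3 follows \cite{Du09}. Producing pathologies from series that do not overconverge is an idea of Temkin, found in the example just cited and in the counterexample on naive flatness in \cite{Du18}. Our surface is an analogue of Nirenberg's CR structure without non-constant functions \cite{Ni}. Invariant rings that are not finitely generated go back to Nagata \cite{Na}; we use Totaro's examples \cite{To}, which exist over every field.

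\item[$\diamond$] {\bf What is not proved.} Having coordinates is sufficient for excellence but not necessary. We also do not determine the least dimension of a separated quasi-smooth strictly analytic space with a non-noetherian local ring. Our results place it between $4$ and $18$.
\end{itemize}

\setcounter{section}{-1}
\section{Reminders and notation}

\pp{0.1} Analytic spaces are those of \cite{Be93}. References to \cite{Du09} follow the numbering of the arXiv version. We write $\Aff^n$ for analytic affine space, $\DD^n(\epsilon)$ for the closed polydisc of radius $\epsilon$, and $\DD^n$ for $\DD^n(1)$. A {\em coherent sheaf} is always coherent for the G-topology, and $\OO$ is the structure sheaf of that topology. The symbol $\OO_X$ is kept for its restriction to open subsets. A morphism $X\to Y$ is {\em unramified at $x$} if $\Omega^1_{X/Y}\otimes\HH(x)=0$. A morphism of noetherian rings is {\em regular} if it is flat with geometrically regular fibres.

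\pp{0.2} {\bf Germs.} Let $x\in X$. Our questions are local, so we may assume that $X$ is Hausdorff. Let $\VV_x$ be the set of affinoid domains containing $x$. Every analytic domain containing $x$ coincides near $x$ with a finite union of members of $\VV_x$. This applies to $X$ and to the intersection of two members of $\VV_x$. Hence a compatible family of germs of sections, or of morphisms, on the germs $(V,x)$ with $V\in\VV_x$ comes from a unique germ on $(X,x)$.

\pp{0.3} {\bf Stalks.} Let $\FF$ be a coherent sheaf near $x$. We put $\FF_x=\varinjlim\FF(U)$, where $U$ runs through the open neighbourhoods of $x$. If $V$ is a good domain containing $x$, we put $\FF_{V,x}=(\FF|_V)_x$.

The functor $\FF\mapsto\FF_{V,x}$ is exact. If $\FF_{V,x}=0$, then $\FF\otimes\HH(x)=0$, so $\FF$ vanishes near $x$ in $X$ because its support is closed \cite[0.12]{Du09}. We shall constantly use the following consequence:

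\smallskip
{\em Near $x$, injectivity, surjectivity and vanishing of morphisms of coherent sheaves, and inclusions between coherent subsheaves, can be tested on the stalks for a single $V$.}

\smallskip
In particular $\FF_x\to\FF_{V,x}$ is injective. The ring $\OO_{X,x}$ is local, and $\OO_{X,x}\to\OO_{V,x}$ is a local morphism. We say that $\FF$ is {\em generated at $x$} if $\FF_x$ spans $\FF\otimes\HH(x)$. Equivalently, $\FF_x$ generates the module $\FF_{V,x}$; equivalently again, $\FF$ is a quotient of some $\OO^m$ near $x$.

\pp{0.4} We use the following known facts.

\pp{0.4.1} If $V$ is affinoid, $\OO_{V,x}$ is excellent and henselian, and $\OO(V)\to\OO_{V,x}$ is regular \cite[2.1.5]{Be93}, \cite[2.3, 2.6]{Du09}. The map $V\to\spec\OO(V)$ is surjective. The space $X$ is called regular, normal, etc.\ at $x$ if $\OO_{V,x}$ is so for one, and then for every, $V\in\VV_x$ \cite[3.6]{Du09}.

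\pp{0.4.2} The functions vanishing on a Zariski-closed subset form a coherent ideal. This applies to $X$ itself, which gives the nilradical, and to the non-regular locus \cite[4.2, 4.4]{Du09}. If $X$ is reduced near $x$, the ideal of the non-regular locus is non-zero on every neighbourhood of $x$. Indeed, a non-empty reduced affinoid space is regular above the generic points of the spectrum of its algebra.

\pp{0.4.3} Let $d(x)$ be the sum of the residual transcendence degree of $\HH(x)/k$ and the rational rank of $|\HH(x)^\times|/|k^\times|$. If $V$ is affinoid, then $\dim\OO_{V,x}\leq\dim V-d(x)$ \cite[\S3.2]{Du18}. If $V$ is also connected and regular, then $\OO(V)$ is a domain and embeds into each $\OO_{V,x}$. It embeds into $\HH(x)$ when $d(x)=\dim V$.

\pp{0.4.4} Let $Z\to V\to W$ be morphisms of affinoid spaces. The relative interior ${\rm Int}(Z/W)$ maps into ${\rm Int}(V/W)$, and $V\to W$ is finite if and only if ${\rm Int}(V/W)=V$ \cite[2.5.8, 2.5.13]{Be90}. If $x\in{\rm Int}(V/W)$ is isolated in its fibre, then $V\to W$ induces a finite morphism between affinoid neighbourhoods of $x$ and of its image \cite[\S3.1]{Be93}. If $q$ is a finite morphism of analytic spaces and $x$ is the only point above $y$, then $(q_*\FF)_y=\FF_x$, since $q$ is a closed map.

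\pp{0.4.5} A quasi-smooth space is regular, and the converse holds if $k$ is perfect \cite[6.3]{Du09}. If $Z$ is quasi-smooth at $x$ and $dT_1,\ldots,dT_d$ form a basis of $\Omega^1_{Z/k}\otimes\HH(x)$, then $(T_1,\ldots,T_d)\colon Z\to\Aff^d$ is quasi-\'etale at $x$. Quasi-\'etale morphisms are flat, unramified and stable under base change \cite[Chapter 5]{Du18}.

\section{Germs with coordinates}

\pp{1.1} {\bf Definition.} The space $X$ {\em has coordinates at $x$} if there are $T_1,\ldots,T_n\in\OO_{X,x}$ whose differentials span $\Omega^1_{X/k}\otimes\HH(x)$.

\pp{1.2} {\bf Examples.} The condition is open on $X$, and it is preserved by ground field extension and by products. It holds at every point that has an affinoid neighbourhood. If $X\to Y$ is unramified at $x$ and $Y$ has coordinates at the image of $x$, then $X$ has coordinates at $x$. So the condition passes to analytic domains and to closed analytic subspaces.

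\pp{1.3} {\bf Lemma.} {\em Let $f\colon(V,x)\to(W,y)$ be a morphism of good germs, unramified at $x$. Suppose that some closed analytic subspace $Z$ of $V$ through $x$ is mapped to $(W,y)$ by a closed immersion of germs. Then $f$ is a closed immersion of germs. If $f$ is also flat at $x$, it is an isomorphism of germs.}

\pf Take $V$ and $W$ affinoid. We have $x\in{\rm Int}(Z/W)$, hence $x\in{\rm Int}(V/W)$. The fibre has zero cotangent space at $x$, so it has dimension zero there \cite[6.2]{Du09}. By 0.4.4 we may assume that $f$ is finite and that $x$ is the only point above $y$.

The algebra of the fibre is a finite local unramified $\HH(y)$-algebra, so it is the field $\HH(x)$. The assumption on $Z$ gives $\HH(x)=\HH(y)$. Thus $\OO\to f_*\OO$ is surjective near $y$. If $f$ is flat at $x$, this map is also injective near $y$.~$\Box$

\pp{1.4} {\bf Minimal germs.} Call a germ $(Z,x)$ {\em minimal} if every coherent ideal defined near $x$ is, near $x$, either zero or the unit ideal.

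Every germ $(X,x)$ has a minimal closed analytic subgerm. To see this, fix $V\in\VV_x$. Among the coherent ideals that are defined near $x$ in $X$ and vanish at $x$, choose one whose stalk in the noetherian ring $\OO_{V,x}$ is maximal. By 0.3 it defines a minimal germ.

A minimal germ is reduced, since its nilradical is not the unit ideal. It is then regular at $x$ by 0.4.2.

\pp{1.5} {\bf Proposition.} {\em Assume that $k$ is perfect and that $X$ has coordinates at $x$. Let $(Z,x)$ be a minimal closed analytic subgerm. Then $Z$ is quasi-smooth at $x$, and for some $r$ there is a closed immersion of germs}
$$\psi\colon(X,x)\longrightarrow(Z\times\Aff^r,(x,0)).$$

\pf Quasi-smoothness follows from 1.4 and 0.4.5. Shrink $X$ so that $Z$ and coordinates $T_1,\ldots,T_n$ are defined on it. Number the coordinates so that $dT_1,\ldots,dT_d$ form a basis of $\Omega^1_{Z/k}\otimes\HH(x)$. They define a morphism $X\to\Aff^d$ whose restriction to $Z$ is quasi-\'etale at $x$. For $V\in\VV_x$ put $Z_V=Z\cap V$.

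\pp{1.5.1} {\em A retraction onto $Z$.} Put $W_V=V\times_{\Aff^d}Z_V$, and let $\delta\colon Z_V\to W_V$ be the diagonal closed immersion. The projection ${\rm pr}_1\colon W_V\to V$ is quasi-\'etale at $\delta(x)$, and ${\rm pr}_1\circ\delta$ is a closed immersion. By Lemma 1.3, ${\rm pr}_1$ is an isomorphism of germs at $\delta(x)$. So
$$\rho_V={\rm pr}_2\circ{\rm pr}_1^{-1}\colon(V,x)\longrightarrow(Z_V,x)$$
is a morphism over $\Aff^d$ that is the identity on $Z_V$.

If $V'\subset V$, the map $W_{V'}\to W_V$ commutes with $\delta$ and with both projections. The $\rho_V$ are therefore compatible, and they glue to $\rho\colon(X,x)\to(Z,x)$.

\pp{1.5.2} {\em For every $V\in\VV_x$, we have $\rho^{-1}(Z_V)=V$ near $x$.} First let $V'\subset V''$ be members of $\VV_x$. The inclusion
$$(V',x)\subset(\rho_{V''}^{-1}(Z_{V'}),x)$$
is an embedding of good analytic domains, hence is flat and unramified. Both contain $Z_{V'}$ as a closed subspace, because $\rho$ is the identity on $Z$. By Lemma 1.3 the two germs are equal.

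Now let $V,V''\in\VV_x$ be arbitrary. Near $x$, the intersection $V\cap V''$ is a finite union of members $V'$ of $\VV_x$. Hence, near $x$,
$$V''\cap\rho^{-1}(Z_V)=\bigcup\rho_{V''}^{-1}(Z_{V'})=\bigcup V'=V''\cap V.$$
Finitely many $V''$ cover a neighbourhood of $x$, which proves the claim.

\pp{1.5.3} {\em The immersion.} Put $r=n-d$ and
$$\tau_j=T_{d+j}-\rho^*(T_{d+j}|_Z),\qquad\psi=(\rho,\tau_1,\ldots,\tau_r).$$
The restriction of $\psi$ to $Z$ is the zero section. Every $T_i$ is a pull-back under $\psi$, so $\psi$ is unramified at $x$. By Lemma 1.3, each germ morphism $(V,x)\to(Z_V\times\Aff^r,(x,0))$ is a closed immersion. By 1.5.2, this morphism is the base change of $\psi$ to $Z_V\times\Aff^r$. Finitely many of these domains cover a neighbourhood of $(x,0)$, and being a closed immersion is G-local on the target. So $\psi$ is a closed immersion of germs.~$\Box$

\section{Subsheaves of free sheaves}

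\subsection*{Affine space over a minimal germ}

\pp{2.1} {\bf Proposition.} {\em Let $(Z,x)$ be a minimal quasi-smooth germ, and let $\xi$ be the point $(x,0)$ of $Z\times\Aff^r$. Every coherent subsheaf $\MM\subset\OO^m$ defined near $\xi$ is generated at $\xi$.}

\pf We argue by induction on $r$, for all $m$ at once. Fix an affinoid domain $V$ of $Z$ containing $x$. Put $B=\OO_{V\times\Aff^r,\xi}$; this ring is regular, hence a domain. For a coherent sheaf $\FF$ we abbreviate $\FF_{V\times\Aff^r,\xi}$ to $\FF_B$.

\pp{2.1.1} {\em The case $r=0$.} Each Fitting ideal of $\QQ=\OO^m/\MM$ is zero or the unit ideal near $x$. So $\QQ_B$ is free, and some of the standard basis vectors map to a basis of it. By 0.3 they form a basis of $\QQ$ near $x$. Projection onto the other coordinates then identifies $\MM$ with a free sheaf near $x$.

\pp{2.1.2} {\em Reduction to a torsion quotient.} Let $r\geq1$. Some coordinate projection $B^m\to B^{m'}$ is injective on $\MM_B$, with torsion cokernel. It is injective on $\MM$ near $\xi$, so we may replace $\MM$ by its image. We may thus assume that the annihilator $\II$ of $\QQ=\OO^m/\MM$ satisfies $\II_B\neq0$. We may also assume that $\II_B\neq B$, since otherwise $\MM=\OO^m$ near $\xi$.

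\pp{2.1.3} {\em The ideal $\II$ is non-zero on the fibre over $x$.} Let $\tau_1,\ldots,\tau_r$ be the coordinates of $\Aff^r$. For $e\geq1$, the image of $\II$ in $\OO/(\tau)^e$ is a coherent subsheaf of a free sheaf on a neighbourhood of $x$ in $Z$, with basis the monomials of degree $<e$. Let $\mathscr C_e$ be the sum of its coordinate projections. This is a coherent ideal on $Z$ near $x$. Its stalk on $V$ is generated by the Taylor coefficients of degree $<e$ of the elements of $\II_B$.

Suppose that all Taylor coefficients of all elements of $\II_B$ vanish at $x$. By minimality each $\mathscr C_e$ is zero near $x$. Then $\II_B\subset\bigcap_e(\tau)^eB=0$, a contradiction.

So some $f\in\II_B$ has non-zero image in $\HH(x)[[\tau]]$. Make the usual substitution $\tau_j\mapsto\tau_j+\tau_r^{a_j}$ for $j<r$, with suitable $a_j\geq1$. We may then assume that this image remains non-zero modulo $\tau_1,\ldots,\tau_{r-1}$.

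\pp{2.1.4} {\em A finite projection.} Let $y$ be the point $(x,0)$ of $Z\times\Aff^{r-1}$. Choose an open neighbourhood $U$ of $y$ and $\epsilon>0$ such that our sheaves are defined on $U\times\DD^1(\epsilon)$. Let $\Sigma$ be the closed subspace of this product defined by $\II$.

By 2.1.3 we can take $\epsilon$ so small that $\xi$ is the only point of $\Sigma$ above $y$. The image of $\Sigma\cap\{|\tau_r|=\epsilon\}$ in $U$ is closed and misses $y$. Shrinking $U$, we get $|\tau_r|<\epsilon$ on $\Sigma$. Above each affinoid domain of $U$, the projection $q\colon\Sigma\to U$ is then a morphism of affinoid spaces without relative boundary. So $q$ is finite.

Put $B'=\OO_{V\times\Aff^{r-1},y}$. The $B'$-algebra $B/\II_B$ is finite, and its tensor product with $\HH(y)=\HH(x)$ is $\HH(x)[\tau_r]/(\tau_r^e)$ for some $e\geq1$. By Nakayama's lemma it is generated as a module by $1,\tau_r,\ldots,\tau_r^{e-1}$. Hence $\II_B$ contains a monic polynomial $w\in B'[\tau_r]$ of degree $e$, whose image in $\HH(x)[\tau_r]$ must be $\tau_r^e$. The same argument, applied to the ideal $(w)$ on $V\times\Aff^r$, gives
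$$B=wB+\sum_{j<e}B'\tau_r^j.$$
Since $wB^m\subset\MM_B$, the $B$-module $\MM_B$ is generated by those of its elements whose coordinates are polynomials of degree at most $e$ in $B'[\tau_r]$.

\pp{2.1.5} {\em Conclusion.} Vectors of polynomials of degree at most $e$ define a morphism of coherent sheaves on $U$,
$$\OO^{m(e+1)}\longrightarrow q_*\QQ.$$
Let $\mathscr K$ be its kernel. By 2.1.4, the stalk of $\mathscr K$ on $V\times\Aff^{r-1}$ generates $\MM_B$. By the induction hypothesis, this stalk is generated by $\mathscr K_y$. Every element of $\mathscr K_y$ defines an element of $\MM_\xi$. So $\MM_\xi$ generates $\MM_B$.~$\Box$

\subsection*{The general case}

\pp{2.2} {\bf Theorem.} {\em Let $X$ be a $k$-analytic space with coordinates at $x$. Every coherent subsheaf $\MM\subset\OO^m$ defined near $x$ is generated at $x$.}

\pf There are two steps.

\pp{2.2.1} {\em The case where $k$ is perfect.} Take $\psi$ as in Proposition 1.5. The inverse image of $\psi_*\MM$ under $\OO^m\to\psi_*\OO^m$ is generated at $(x,0)$ by Proposition 2.1. Its generators restrict to generators of $\MM$.

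\pp{2.2.2} {\em Descent.} Let $L$ be the completed perfect closure of $k$. It is perfect, and $X_L\to X$ is a homeomorphism \cite[6.1, 0.20.4]{Du09}. Let $x_L$ be the point above $x$. By 2.2.1, the subsheaf $\MM_L\subset\OO^m$ is generated at $x_L$.

Let $s$ be a germ of section of $\MM_L$ at $x_L$. It is defined on $U_L$, for a neighbourhood $U$ of $x$ that is a finite union of affinoid domains $V_i$. There is a closed $k$-subspace $E\subset L$ of countable type such that each restriction $s|_{V_{i,L}}$ lies in $\MM(V_i)\hotimes_kE$.

The Banach space $E$ has a topological basis $(e_j)$ that is orthogonal for an equivalent norm. This is \cite[\S2.7.2]{BGR} if the absolute value is non-trivial; otherwise $L$ is trivially valued and any basis works. On $V_{i,L}$ we can therefore write uniquely
$$s=\sum_js_{ij}\otimes e_j,\qquad s_{ij}\in\MM(V_i).$$
For every affinoid domain $W\subset V_i\cap V_{i'}$, the map $\MM(W)\hotimes_kE\to\MM(W)\hotimes_kL$ is injective \cite{Gr}. Hence $s_{ij}$ and $s_{i'j}$ agree on $W$, and for each $j$ the $s_{ij}$ glue to a section of $\MM$ on $U$.

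The value of $s$ in the finite-dimensional space $\MM\otimes\HH(x_L)$ thus lies in the $\HH(x_L)$-span of $\MM_x$, which is closed. So this span is the whole space. It follows that $\MM_x$ spans $\MM\otimes\HH(x)$.~$\Box$

\section{Excellence and coherence}

\subsection*{A flatness criterion}

\pp{3.1} {\bf Lemma.} {\em Let $X$ be any $k$-analytic space.
\begin{itemize}
\item[$i)$] Let $x\in X$ and $V\in\VV_x$. The map $\OO_{X,x}\to\OO_{V,x}$ is flat if and only if the kernel of every morphism $\OO^m\to\OO$ defined near $x$ is generated at $x$. In that case $\OO_{X,x}$ is noetherian.
\item[$ii)$] If these conditions hold at every point, then $\OO_X$ is coherent.
\item[$iii)$] The converse of $ii)$ holds if $|k^\times|\neq\{1\}$ and $X$ is strictly analytic.
\end{itemize}}

\pf Let $\RR$ be the sheaf of relations between functions $f_1,\ldots,f_m$ defined near $x$. Then $\RR_x$ and $\RR_{V,x}$ are the modules of relations over $\OO_{X,x}$ and $\OO_{V,x}$. The equivalence in $i)$ is thus the equational criterion of flatness. A flat local morphism is faithfully flat, so noetherianity descends.

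For $ii)$, choose sections $s_1,\ldots,s_l$ that generate the coherent sheaf $\RR$ on an open neighbourhood $U$ of $x$. Let $y\in U$ and $W\in\VV_y$. The submodules $\sum\OO_{X,y}s_j$ and $\RR_y$ of $\OO_{X,y}^m$ generate the same submodule of $\OO_{W,y}^m$. They are equal by faithful flatness.

For $iii)$, coherence of $\OO_X$ gives sections $s_1,\ldots,s_l$ on an open neighbourhood $U$ of $x$ that generate $\RR_y$ for all $y\in U$. A rigid point is interior to each affinoid domain containing it. So the support of the cokernel of $\OO^l\to\RR$ contains no rigid point of $U$. It is empty by the Nullstellensatz, and $\RR$ is generated at $x$.~$\Box$

\subsection*{Spaces with coordinates}

\pp{3.2} {\bf Proposition.} {\em Assume that $X$ has coordinates at $x$. Put $A=\OO_{X,x}$ and $B=\OO_{V,x}$, where $V\in\VV_x$. Then $A$ is noetherian and $B$ is faithfully flat over $A$.

For a finite $A$-module $M$, let $\widetilde M$ be the germ of coherent sheaf defined by a presentation of $M$. Then $M\simeq\widetilde M_x$. The functor $M\mapsto\widetilde M$ is an exact equivalence onto the category of germs of coherent sheaves generated at $x$.}

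\pf The first assertions follow from Theorem 2.2 and Lemma 3.1. We have $\widetilde M_{V,x}=M\otimes_AB$. This shows that the functor is exact and that $M\to\widetilde M_x$ is injective.

Let $m_1,\ldots,m_l$ generate $M$, and let $s\in\widetilde M_x$. The sheaf of relations between $s,m_1,\ldots,m_l$ is generated at $x$ by Theorem 2.2. Over $B$ there is a relation in which the coefficient of $s$ is $1$. So over $A$ there is one in which this coefficient does not vanish at $x$. Hence $s\in M$.

Full faithfulness now follows by using presentations. A sheaf generated at $x$ is a quotient of a free sheaf near $x$, and the kernel is generated at $x$ by Theorem 2.2. So it is of the form $\widetilde M$.~$\Box$

\pp{3.3} {\bf Theorem.} {\em Let $X$ be a $k$-analytic space with coordinates at $x$, for instance an analytic domain of a good space.
\begin{itemize}
\item[$i)$] The sheaf $\OO_X$ is coherent on a neighbourhood of $x$.
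\item[$ii)$] For each $V\in\VV_x$, the morphism $\OO_{X,x}\to\OO_{V,x}$ is regular.
\item[$iii)$] The ring $\OO_{X,x}$ is excellent and henselian.
\item[$iv)$] The space $X$ is regular (resp.\ $R_m$, $S_m$, reduced, normal, Cohen--Macaulay, Gorenstein, a complete intersection) at $x$ if and only if $\OO_{X,x}$ is.
\end{itemize}}

\pf Assertion $i)$ follows from 1.2, 2.2 and 3.1. Assertion $iv)$ follows from $ii)$, by ascent and descent of these properties along a regular local morphism. We keep the notation $A$ and $B$ of 3.2.

\pp{3.3.1} {\em If $A$ is a domain, then $B\otimes_A\Frac A$ is regular.} The nilradical of $\OO$ is generated at $x$ by Theorem 2.2. Its germs are nilpotent in $B$, hence zero in $A$. So $X$ is reduced near $x$.

The ideal $\II$ of the non-regular locus is also generated at $x$. By 0.4.2 there is therefore a non-zero $f\in\II_x$. Replace $V$ by an affinoid neighbourhood of $x$ in $V$ on which $f$ is a section of $\II$. By 0.4.1, the ring $\OO(V)[1/f]$ is regular, and so is $B[1/f]$. This proves the claim.

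\pp{3.3.2} {\em Proof of $ii)$.} Let $\mathfrak p$ be a prime ideal of $A$, and let $F$ be a finite purely inseparable extension of $\Frac(A/\mathfrak p)$. We must show that $B\otimes_AF$ is regular.

Choose a finite radicial $A/\mathfrak p$-subalgebra $A'\subset F$ with fraction field $F$. A presentation $A'=A[S_1,\ldots,S_l]/J$ defines a closed subspace $X'\subset U\times\Aff^l$ that is finite over a neighbourhood $U$ of $x$. It has a single point $x'$ above $x$, and it has coordinates at $x'$ by 1.2. Near $x$, the direct image of its structure sheaf is $\widetilde{A'}$.

Shrink $V$ around $x$ so that $V\subset U$, and let $V'$ be its preimage. By 0.4.4 and 3.2,
$$\OO_{X',x'}=A',\qquad\OO_{V',x'}=B\otimes_AA'.$$
Now 3.3.1, applied to $(X',x')$, shows that $B\otimes_AF$ is regular.

\pp{3.3.3} {\em Proof of $iii)$.} A simple residual root of a monic polynomial over $A$ lifts uniquely to each $\OO_{W,x}$ with $W\in\VV_x$. By uniqueness these lifts are compatible, so they glue. Thus $A$ is henselian.

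The morphism $A\to B$ is regular and faithfully flat, and $B$ has geometrically regular formal fibres. So $A$ has geometrically regular formal fibres \cite[Theorem 32.2]{Ma}. Being local, it is quasi-excellent.

It remains to prove universal catenarity. Let $R=A/\mathfrak p$ with $\mathfrak p$ prime. The normalization $R'$ of $R$ is finite, and it is local because $R$ is henselian. The completion of $R'$ is normal and local, hence a domain, and it contains the completion of $R$. So $R$ is formally equidimensional, hence universally catenary \cite[Theorem 31.6]{Ma}.~$\Box$

\subsection*{Normal spaces of small dimension}

\pp{3.4} {\bf Theorem.} {\em Assume that $|k^\times|\neq\{1\}$. Let $X$ be a separated normal strictly $k$-analytic space of dimension at most $3$. Then $\OO_X$ is coherent and its stalks are noetherian.}

\pf Let $x\in X$ and $V\in\VV_x$. By Lemma 3.1 it suffices to show that $B=\OO_{V,x}$ is flat over $A=\OO_{X,x}$.

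Suppose first that $d(x)\leq1$. Temkin's reduction of the separated germ $(X,x)$ is a non-empty quasi-compact open subset of the Riemann--Zariski space of $\widetilde{\HH(x)}/\widetilde k$. The germ is good if and only if this subset is the set of valuation rings containing some finite set of elements \cite{Te00}. Here the subset is either the whole space or the preimage of an affine open subset of a regular proper curve. So the germ is good, and Proposition 3.2 applies.

Suppose now that $d(x)\geq2$. By 0.4.3 and normality, $B$ is a field or a discrete valuation ring. Let $f,g\in A$ with $g\neq0$ and $f\in gB$. By 0.3, multiplication by $g$ is injective on $\OO$ near $x$, and its image contains $f$. Hence $f\in gA$. This shows that $A=B\cap\Frac A$, so $A$ is a valuation ring. The torsion-free $A$-module $B$ is therefore flat.~$\Box$

\section{Local rings and Hilbert's fourteenth problem}

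{\em Until {\rm 4.9}, the absolute value of $k$ is non-trivial. We fix $\pi\in k$ with $0<|\pi|<1$.}

\subsection*{The setting}

\pp{4.1} Let $P=\DD^{2+n}$, with coordinates $u,v,t_1,\ldots,t_n$. We identify the bidisc $\DD^2$ with the subspace $\{t=0\}$, and we let $x$ be its Gauss point. Consider the domains of $P$
$$X_1=\{\max(|u|,|v|)=1\},\qquad X_2=\{|\pi|\leq|u|=|v|\},$$
$$X_0=X_1\cap X_2=\{|u|=|v|=1\}.$$
For $g\in k[u,v]$ of Gauss norm $1$, and for $\lambda,\epsilon\in\sqrt{|k^\times|}$ with $|\pi|<\lambda<1$ and $\epsilon\leq1$, put
$$N(g,\lambda,\epsilon)=\{|g|\geq\lambda,\ |t_i|\leq\epsilon\mbox{ for all }i\}\subset P.$$
These sets form a directed family of compact neighbourhoods of $x$ with intersection $\{x\}$. So they form a basis of neighbourhoods, and we call them {\em basic}.

\pp{4.2} {\bf Small families.} A {\em small family} is a morphism $\alpha\colon\DD^\ell\times P\to P$, with $\ell\geq1$, such that:
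\begin{itemize}
\item $\alpha(0,\cdot)$ is the identity of $P$;
\item each component of $\alpha$ differs from the corresponding coordinate of $P$ by a series of Gauss norm at most $|\pi|^2$;
\item the last $n$ components of $\alpha$ lie in the ideal $(t_1,\ldots,t_n)$.
\end{itemize}
We write $Y_1,\ldots,Y_\ell$ for the coordinates of $\DD^\ell$. By the ultrametric inequality, $\alpha$ maps $\DD^\ell\times N$ into $N$ whenever $N$ is a basic neighbourhood or one of $X_0,X_1,X_2$.

A germ $f\in\OO_{P,x}$ is {\em invariant} if $f\circ\alpha=f$ on $\DD^\ell\times N$ for some basic $N$. By 0.4.3, it is equivalent to ask that all coefficients of $f\circ\alpha-f$, as a series in $Y$, vanish in $\OO_{P,x}$. Invariant germs form a ring $\OO_{P,x}^{\,\alpha}$.

\subsection*{Two lemmas}

\pp{4.3} {\bf Lemma (Hartogs extension).} {\em Restriction is an isomorphism $\OO_{P,x}\simeq\OO_{X_1,x}$.}

\pf Both rings embed into $\OO_{X_0,x}$. Let $f$ be a function on $X_1\cap N(g,\lambda,\epsilon)$. Replacing $g$ by $vg$, we may assume that $g(0,0)=0$. The substitution $u\mapsto u+v^M$ preserves $X_1$ and $x$. For large $M$ it makes the reduction of $g$ monic in $v$, up to a non-zero scalar. After increasing $\lambda$ and choosing another lift of this reduction, we may assume that $g\in k^\circ[u][v]$ is monic of degree $e\geq1$, still with $g(0,0)=0$.

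The morphism $(u,g,t)\colon P\to P$ is finite and free, with basis $1,v,\ldots,v^{e-1}$. Call $(u,z,t)$ the coordinates of its target, and consider there the domains
$$C_1=\{|u|=1,\ \lambda\leq|z|\leq1,\ |t_i|\leq\epsilon\},\qquad C_2=\{|u|\leq1,\ |z|=1,\ |t_i|\leq\epsilon\}.$$
Their preimages lie in $X_1\cap N(g,\lambda,\epsilon)$. For $C_2$ this uses $g(0,0)=0$.

On these preimages write $f=\sum_{j<e}f_j(u,z,t)v^j$. The Laurent expansions of $f_j$ on $C_1$ and $C_2$ agree, as one sees on $C_1\cap C_2$. Convergence on $C_2$ excludes negative powers of $u$. Convergence on $C_1$ then gives convergence for $|u|\leq1$, $\lambda\leq|z|\leq1$, $|t_i|\leq\epsilon$. We obtain a function on $N(g,\lambda,\epsilon)$ with the same image as $f$ in $\OO_{X_0,x}$.~$\Box$

\pp{4.4} {\bf Lacunary series.} Put $n_0=1$ and, for $j\geq1$,
$$a_j=j!,\qquad n_j=j\,a_j\,n_{j-1},\qquad\gamma_j=\pi^{a_j}u^{-n_j}.$$
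For $1\leq i\leq\ell$, let $c_i$ be the sum of the $\gamma_j$ with $j\equiv i\pmod\ell$. It is a function on $X_0$ of norm at most $|\pi|$.

\medskip\noindent{\bf Lemma.} {\em Let $S$ be a connected affinoid neighbourhood of $x$ in $X_2\cap\DD^2$, and let $G\in\OO(S\times\DD^\ell)$. If $G(x,c_1(x),\ldots,c_\ell(x))=0$ in $\HH(x)$, then $G=0$.}

\pf We first recall a convexity inequality.

\pp{4.4.1} Let $F$ be the completion of $k(v/u)$ in $\HH(x)$. The fibre through $x$ of the function $v/u$ on $X_2\cap\DD^2$ is the annulus $|\pi|\leq|u|\leq1$ over $F$. Let $\eta_r$ be its Gauss point of radius $r$, so that $\eta_1=x$. The neighbourhood $S$ contains the part $r_0\leq|u|<1$ of this annulus for some $r_0<1$.

The residue field of $\HH(x)$ is $\widetilde F(u)$, and its value group is $|k^\times|$. For $b\in\HH(x)^\times$, let $\ord b$ be the order at $u=0$ of the reduction of $b/a$, where $a\in k$ and $|a|=|b|$. The map $\ord$ is a homomorphism, and $\ord b'=\ord b$ whenever $|b'-b|<|b|$.

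Let $r_0\leq r<1$, and let $f$ be a function on $S\cap\{|u|\geq r\}$ with $f(x)\neq0$. For $r\leq r'\leq1$, the quantity $\log|f(\eta_{r'})|$ is a convex function of $\log r'$, and its slope at $r'=1$ is $\ord f(x)$. Therefore
$$|f(\eta_r)|\geq|f(x)|\,r^{\ord f(x)}.\eqno(*)$$

\pp{4.4.2} We prove the lemma for series involving only $Y_1,\ldots,Y_i$, by induction on $i$. The case $i=0$ is 0.4.3, since $d(x)=2$. Let $i\geq1$, and suppose that $G\neq0$. Let $C$ be the supremum of $|G|$.

Apply the induction hypothesis to the coefficients of $G$ as a series in $Y_i$. It shows that the one-variable series $G(x,c_1,\ldots,c_{i-1},Y_i)$ over $\HH(x)$ is non-zero. This series vanishes at $c_i$, so it has the form
$$b\,(Y_i-c_i)^e+\mbox{higher powers of }(Y_i-c_i),\qquad b\neq0,\quad e\geq1.$$

Let $j$ be large and congruent to $i$ modulo $\ell$. Let $c^{(j)}$ be obtained from $c=(c_1,\ldots,c_\ell)$ by keeping only the $\gamma_m$ with $m<j$. Put $r_j=|\pi|^{1/n_{j-1}}$; it is at least $r_0$ for large $j$. Where $|u|\geq r_j$, we have $|\gamma_m|\leq|\pi|^{a_m-1}\leq1$ for all $m<j$. Hence $f_j=G(\,\cdot\,,c^{(j)})$ is a function on $S\cap\{|u|\geq r_j\}$, bounded by $C$.

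At the point $x$, up to errors of absolute value at most $|\pi|^{a_{j+1}}$, the $i$-th coordinate of $c^{(j)}-c$ is $-\gamma_j$ and the others are zero. Therefore
$$|f_j(x)-b(-\gamma_j(x))^e|\leq C\max\bigl(|\pi|^{(e+1)a_j},|\pi|^{a_{j+1}}\bigr).$$
For large $j$ the right side is smaller than $|b|\,|\pi|^{ea_j}$. Then
$$|f_j(x)|=|b|\,|\pi|^{ea_j},\qquad\ord f_j(x)=\ord b-en_j.$$
Inequality $(*)$ with $r=r_j$ gives
$$C\geq|b|\,|\pi|^{\,ea_j(1-j)+(\ord b)/n_{j-1}}.$$
The right side tends to infinity with $j$, a contradiction.~$\Box$

\subsection*{The gluing construction}

\pp{4.5} {\bf Theorem.} {\em Let $\alpha$ be a small family. There is a compact, separated, quasi-smooth, strictly $k$-analytic space $X$ of pure dimension $n+2$, containing $X_0$ as an affinoid domain, such that}
$$\OO_{X,x}=\OO_{P,x}^{\,\alpha}\quad\mbox{\em inside }\OO_{X_0,x}.$$

\pf Define $\phi\colon X_0\to X_0$ as $\alpha\circ(c,{\rm id})$. It induces an endomorphism of $k^\circ\langle u^{\pm1},v^{\pm1},t\rangle$ congruent to the identity modulo $\pi^2$, so it is an automorphism. It preserves the traces on $X_0$ of all basic neighbourhoods, so it fixes $x$. Let $X$ be obtained by gluing $X_1$ to $X_2$ along
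$$X_1\supset X_0\stackrel{\phi}{\longrightarrow}X_0\subset X_2,$$
as in \cite[1.3.3]{Be93}. We regard $X_0$ as a domain of $X$ through $X_1$. The space $X$ is compact, strictly analytic and quasi-smooth of pure dimension $n+2$.

\pp{4.5.1} {\em The space $X$ is separated.} It is covered by three affinoid domains: $X_2$, and the parts $X_u=\{|u|=1\}$ and $X_v=\{|v|=1\}$ of $X_1$. Any two of them meet along $X_0$. We must check that the completed tensor product of their algebras maps onto $\OO(X_0)$.

For $X_u$ and $X_v$ this is clear. For $X_u$ and $X_2$, take the functions $u,u^{-1},v,t_i$ on the first and $u/v$ on the second. They have norm at most $1$, and their images generate the $k^\circ$-algebra $k^\circ\langle u^{\pm1},v^{\pm1},t\rangle$ modulo $\pi^2$. Surjectivity follows by successive approximation. The third case is symmetric.

\pp{4.5.2} {\em The local ring.} An element of $\OO_{X,x}$ is a pair $(f_1,f_2)$ with $f_i\in\OO_{X_i,x}$ and $f_1=f_2\circ\phi$ in $\OO_{X_0,x}$. Every invariant germ $f$ gives such a pair $(f,f)$.

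Conversely, let $(f_1,f_2)$ be such a pair. By Lemma 4.3, $f_1$ belongs to $\OO_{P,x}$. Choose a basic $N$ such that $f_1$ is defined on $N$ and $f_2$ on $N\cap X_2$. Then
$$G=f_2\circ\alpha-f_1$$
is a function on $\DD^\ell\times(N\cap X_2)$. The connected component of $x$ in $N\cap X_2$ has the form $S\times\DD^n(\epsilon)$. Above it, expand $G=\sum_\nu G_\nu t^\nu$ with $G_\nu\in\OO(S\times\DD^\ell)$.

The series $c_i$ do not involve $t$. So the equation $f_1=f_2\circ\phi$ gives $G_\nu(x,c(x))=0$ for all $\nu$. By Lemma 4.4, every $G_\nu$ is zero. Setting $Y=0$ gives $f_2=f_1$ in $\OO_{X_2,x}$. It follows that the coefficients of $f_1\circ\alpha-f_1$ as a series in $Y$ vanish in $\OO_{X_2,x}$, hence in $\OO_{P,x}$. So $f_1$ is invariant.~$\Box$

\subsection*{Applications}

\pp{4.6} {\bf Theorem.} {\em Let $H$ be a smooth connected algebraic group over $k$ acting linearly on $k^n$. Let $\OO_{\Aff^n,0}^{\,H}$ be the ring of convergent power series whose homogeneous components are $H$-invariant. There are a compact, separated, quasi-smooth, strictly $k$-analytic space $X$ of pure dimension $n+2$ and a point $x\in X$ with $\OO_{X,x}\simeq\OO_{\Aff^n,0}^{\,H}$.}

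\pf Let $h=\dim H$. Choose an isomorphism $\sigma$ from $\DD^h$ onto a neighbourhood of the identity in $H^{\rm an}$, with $\sigma(0)=1$. If this neighbourhood is small enough, then
$$\alpha(Y_1,Y_2,Y';u,v,t)=(u+\pi^2Y_1,\ v+\pi^2Y_2,\ \sigma(Y')t)$$
is a small family. By Theorem 4.5 it suffices to compute its invariants.

Let $f=\sum f_\nu t^\nu$ be invariant. The $f_\nu$ are functions on a connected affinoid neighbourhood $S$ of $x$ in $\DD^2$, which we may take stable under translation by $\pi^2\DD^2$. Setting $Y'=0$ shows that each $f_\nu$ is invariant under these translations.

Choose a rigid point $z\in S$, and let $Q$ be the minimal polynomial of $f_\nu(z)$ over $k$. Then $Q(f_\nu)$ vanishes on the image in $S$ of the bidisc $z+\pi^2\DD^2$ over $\HH(z)$. This image contains a point $y$ with $d(y)=2$, so $Q(f_\nu)=0$ by 0.4.3. The field $k$ is algebraically closed in $\HH(x)$, because $\HH(x)\otimes_kk'$ is a domain for every finite extension $k'$ of $k$ \cite[1.10.3]{Du09}. Hence $f_\nu\in k$.

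So $f$ is a convergent power series in $t$ alone. Such a series is invariant if and only if its homogeneous components are fixed by $\sigma(Y')$. Since $H$ is integral, a regular function on $H$ that vanishes near the identity of $H^{\rm an}$ is zero. The condition is therefore $H$-invariance.~$\Box$

\pp{4.7} {\bf Corollary.} {\em Among compact, separated, quasi-smooth, strictly $k$-analytic spaces there are:
\begin{itemize}
\item[$i)$] a surface with a local ring equal to $k$;
\item[$ii)$] a space of dimension $18$ with a non-noetherian local ring.
\end{itemize}}

\pf For $i)$, take $n=0$ in Theorem 4.6.

For $ii)$, we use \cite[Theorem 0.1]{To}: over every field there is a linear representation of $H=\mathbb G_a^4$ of dimension $16$ whose ring $R$ of invariant polynomials is not finitely generated. Suppose that the maximal ideal of $\OO_{\Aff^{16},0}^{\,H}$ is finitely generated. This ring embeds into the ring $\prod_mR_m$ of formal invariants. Taking homogeneous components and reducing modulo $R_+^2$ gives a $k$-linear map
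$$\mathfrak m/\mathfrak m^2\longrightarrow\prod_{m>0}(R_+/R_+^2)_m,$$
where $\mathfrak m$ is the maximal ideal and $R_+=\bigoplus_{m>0}R_m$. Its image contains $R_+/R_+^2$, which is therefore finite-dimensional. So the graded algebra $R$ is finitely generated, a contradiction.~$\Box$

\pp{4.8} {\bf Theorem.} {\em There is a compact, separated, quasi-smooth, strictly $k$-analytic space $X$ of dimension $4$ such that $\OO_X$ is not coherent.}

\pf Apply Theorem 4.5 with $n=2$ and
$$\alpha(Y;u,v,t_1,t_2)=(u+\pi^2Yt_2,\ v-\pi^2Yt_1,\ t_1,\ t_2).$$
The ring $A=\OO_{X,x}$ contains $t_1$, $t_2$ and $z=ut_1+vt_2$. Clearly $z$ lies in the ideal $(t_1,t_2)$ of $\OO_{X_0,x}$.

Suppose that $\OO_X$ is coherent. By Lemma 3.1, $A\to\OO_{X_0,x}$ is faithfully flat. So $z=at_1+bt_2$ with $a$ and $b$ invariant. Comparing terms of degree one in $t$ gives $a\equiv u$ modulo $(t_1,t_2)$. Since $\alpha$ fixes $t_1,t_2$ and is the identity modulo $(t_1,t_2)$, we get
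$$a\circ\alpha-a\equiv\pi^2Yt_2\pmod{(t_1,t_2)^2}.$$
This contradicts the invariance of $a$.~$\Box$

\pp{4.9} {\bf Remark.} Suppose that $k$ is trivially valued, and let $0<r<1$. The field $K=k((T))$ with $|T|=r$ is non-trivially valued, and it is a $k$-affinoid algebra. A $K$-analytic space can therefore be viewed as a $k$-analytic space with the same underlying locally ringed space. Applying 4.7 and 4.8 over $K$, we see that noetherianity and coherence fail over every complete non-archimedean field.

\end{document}
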